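\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\sol}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Commuting Hamiltonians]{Weak KAM theory for commuting Hamiltonians\\
beyond strict convexity and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini and Zavidovique proved that continuous, strictly convex and superlinear
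Hamiltonians on the torus with commuting semigroups share their weak KAM
solutions and their Aubry set. We replace strict convexity by a sharp condition
on the segments contained in the critical levels, and we reduce convexity and
superlinearity to quasiconvexity and coercivity. For an inclusion between the
sets of solutions, one Hamiltonian needs no convexity at all. We then extend
the theorem to $\R^N$, where the invariant objects are the extremal solutions
at all energy levels. Finally, for Lipschitz Hamiltonians with no common
corner in the momentum, it suffices that the Poisson bracket vanish almost
everywhere. This fails if common corners are allowed, which answers a question
of Davini and Zavidovique in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Weak KAM Theory \cite{Fa} describes the action minimizing orbits of a Tonelli
Hamiltonian $H$ through the viscosity solutions of the critical equation
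$H(x,Du)=c_H$, also called weak KAM solutions. Fathi and Siconolfi \cite{FS}
showed that its central object, the Aubry set, survives for continuous
quasiconvex Hamiltonians, which have no flow. One may then ask what remains, in
such a setting, of the relation between these objects and first integrals.

We say that $H$ and $G$ \emph{commute} if the semigroups generated by
\[
\partial_tu+H(x,D_xu)=0\qquad\text{and}\qquad\partial_su+G(x,D_xu)=0
\]
commute on Lipschitz data. Convex Hamiltonians independent of $x$ always do so
\cite{LR}. For convex Hamiltonians of class $C^1$, Barles and Tourin \cite{BT}
derived commutation from the vanishing of the Poisson bracket
\[
\{G,H\}=\langle D_xG,D_pH\rangle-\langle D_xH,D_pG\rangle .
\]
One of the two may be just locally Lipschitz, see \cite[Section 5]{DZ}; a
different nonsmooth criterion, based on Lie brackets, is given in \cite{MR}.
Cardin and Viterbo \cite{CV} say that $H$ and $G$ \emph{$C^0$--commute} if there
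are smooth $H_n\to H$ and $G_n\to G$ with $\{G_n,H_n\}\to0$; we take these
limits locally uniformly. Without convexity, this does not make the semigroups
commute \cite{DZ2}.

Zavidovique \cite{Za} and Cui and Li \cite{CL} discovered that commuting Tonelli
Hamiltonians have the same weak KAM solutions and the same Aubry set. The main
theorem of Davini and Zavidovique \cite[Theorem 1.1]{DZ}, which is the most
general result of this kind known to us, gives the same conclusion for
continuous, strictly convex and superlinear Hamiltonians on $\T^N$. That
statement becomes false if one simply deletes the word ``strictly'', or writes
$\R^N$ for $\T^N$. Our aim is to find what is true in these two situations, and
to decide whether commutation can be read off the Poisson bracket of Lipschitz
Hamiltonians.

A \emph{critical segment} of $G$ is a set $\{x\}\times[p,q]$, with $p\ne q$, on
which $G\equiv c_G$. Quasiconvexity is meant in the sense of condition (Q)
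below, which covers convex and strictly quasiconvex Hamiltonians.

\begin{theorem}\label{torus}
Let $H$ and $G$ be continuous, coercive and commuting Hamiltonians on
$\T^N\times\R^N$.
\begin{itemize}
\item[(i)] If $G$ is quasiconvex and $H$ is constant on each critical segment of
$G$, then every weak KAM solution for $G$ is a weak KAM solution for $H$.
\item[(ii)] If both are quasiconvex and each is constant on every critical
segment of the other, they have the same weak KAM solutions, Aubry set and
Peierls barrier. This also holds if $H$ and $G$ $C^0$--commute instead of
commuting.
\item[(iii)] If both are convex and superlinear and each is affine on every
critical segment of the other, they have the same Aubry set.
\end{itemize}
\end{theorem}

A strictly quasiconvex $G$ has no critical segments, so in that case (i) requires
nothing more of $H$. The condition on segments in (i) is sharp: any convex pair
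of functions of $p$ violating it gives a counterexample after an affine change of
$p$. Quasiconvexity cannot be dropped in (i), nor can either of the two
conditions on segments in (iii). See Examples \ref{ex1}--\ref{ex3}.

A solution of $G(x,Du)=b$, for some $b\in\R$, is \emph{extremal} if it is not the
minimum of two solutions of that equation both different from it. Every solution
is an infimum of extremal ones. Uniform strict convexity is defined in
\eqref{usc}; it holds for every periodic strictly convex Hamiltonian and for
$K(p)+V(x)$ with $K$ strictly convex.

\begin{theorem}\label{euclid}
Let $H$ and $G$ be commuting, uniformly strictly convex Hamiltonians on
$\R^N\times\R^N$.
\begin{itemize}
\item[(i)] They have the same extremal solutions.
\item[(ii)] There is $a\in\R$ such that all critical solutions for $G$ solve
$H(x,Du)=a$. The two Hamiltonians have the same critical solutions if and only if
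they have a common critical subsolution.
\item[(iii)] Their Aubry sets have the same bounded static classes. If there is
such a class, they have the same critical solutions.
\end{itemize}
\end{theorem}

We are not aware of an earlier version of this result, even for Tonelli
Hamiltonians. Uniformity is needed in (i), and boundedness in (iii), see Examples
\ref{ex4} and \ref{ex5}.

It is asked in \cite[Section 5]{DZ} whether locally Lipschitz convex Hamiltonians
commute when their bracket vanishes almost everywhere. The answer depends on
their corners.

\begin{theorem}\label{lip}
\begin{itemize}
\item[(i)] Let $H$ and $G$ be locally Lipschitz convex Hamiltonians on
$\T^N\times\R^N$ with $\{G,H\}=0$ a.e. Assume that, for each $(x,p)$, at least
one of $H(x,\cdot)$ and $G(x,\cdot)$ is differentiable at $p$. Then $H$ and $G$
commute and $C^0$--commute.
\item[(ii)] There are locally Lipschitz, strictly convex and superlinear
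Hamiltonians on $\T^2\times\R^2$ with $\{G,H\}=0$ a.e.\ whose Aubry sets differ
and whose sets of weak KAM solutions differ. In particular, they neither commute
nor $C^0$--commute.
\end{itemize}
\end{theorem}

The proof in \cite{DZ} rests on the differentiability of critical subsolutions on
a dense part of the Aubry set, which is not available to us. We use instead an
average in time: if an evolution for $H$ consists of subsolutions for $G$, then
suitable averages are strict subsolutions wherever the evolution is not affine in
time. Producing strict subsolutions by convex combination is a device of
\cite{FS}, and comparing different times by means of strict convexity is in the
spirit of \cite{BS}. The invariance property in Lemma \ref{invariance} comes from
\cite{Za}. For the representation of solutions by Busemann functions see
\cite{Co,AGW}; Theorem \ref{euclid}(i) is an analogue of the Choquet--Deny
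principle for minimal harmonic functions. We leave open whether the assumptions
of Theorem \ref{torus}(i), with $H$ convex, force the Aubry set of $G$ to lie in
that of $H$.

Section \ref{prelim} collects background material and Section \ref{key} contains
the basic lemmas. The three theorems are proved in Sections \ref{s torus},
\ref{s euclid} and \ref{s lip}. The remaining examples are in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

\subsection{Notations and standing assumptions}
Let $M$ be $\T^N$ or $\R^N$. A \emph{Hamiltonian} is a continuous function on
$M\times\R^N$ which tends to $+\infty$ as $|p|\to\infty$, uniformly in $x$. As in
\cite{DZ}, a \emph{convex Hamiltonian} is convex in $p$ and lies between two
superlinear functions of $|p|$. On $\R^N$ we only consider convex Hamiltonians.
Such a $G$ is \emph{uniformly strictly convex} if for all $R,\delta>0$ there is
$\eta>0$ with
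\begin{equation}\label{usc}
G\Big(x,\frac{p+q}2\Big)\le\frac{G(x,p)+G(x,q)}2-\eta
\quad\text{if } x\in M,\ |p|,|q|\le R,\ |p-q|\ge\delta .
\end{equation}
We call a Hamiltonian $G$ \emph{quasiconvex} if
\begin{itemize}
\item[(Q)] $G(x,\lambda p+(1-\lambda)q)\le\max\{G(x,p),G(x,q)\}$ for
$0<\lambda<1$, with strict inequality when $G(x,p)\ne G(x,q)$.
\end{itemize}
We set $\check H(x,p)=H(x,-p)$. Subdifferentials, superdifferentials and Clarke's
gradient are denoted by $D^-$, $D^+$ and $\partial_c$. Solutions and subsolutions
are understood in the viscosity sense, and $H=a$ abbreviates $H(x,Du)=a$.

\subsection{Hamilton--Jacobi equations}
We use the following standard facts, see \cite{Ba,Fa,FS},
\cite[Sections 2 and 3]{DZ} and \cite[Section 1]{DZ2}.

For Lipschitz $u$, the equation $\partial_tw+H(x,D_xw)=0$ has a unique Lipschitz
solution $w(t,\cdot)=T_H(t)u$ with initial datum $u$. The semigroup $T_H$ is
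monotone and commutes with constants. The function $u$ solves $H=a$ if and only if
$T_H(t)u=u-at$ for all $t\ge0$. The critical value $c_H$ is the least $a$ for
which $H=a$ has a subsolution, and $\sol_H$ is the set of solutions of $H=c_H$.
On $\T^N$, the equation $H=a$ has solutions exactly when $a=c_H$, so
$T_H(t)u+c_Ht$ is bounded.

If $H$ is quasiconvex, a Lipschitz $v$ is a subsolution of $H=a$ if and only if
$H(x,Dv)\le a$ a.e., and if and only if $T_H(t)v\ge v-at$ for all $t\ge0$.
Subsolutions are equi--Lipschitz. They are stable under convex combinations,
locally uniform limits, and finite valued suprema and infima. We call $v$
\emph{strict} in an open set if $H(x,Dv)\le a-\eta$ a.e.\ there, for some
$\eta>0$. By (Q) and compactness, a proper convex combination of subsolutions is
strict in any bounded open set where one of them is. Fine mollifications preserve
strictness on compact subsets.

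If $H$ is convex, with Lagrangian $L_H$, then
$T_H(t)u(x)=\min_y\big(u(y)+h^t_H(y,x)\big)$, where $h_H^t(y,x)$ is the minimal
action of curves from $y$ to $x$ in time $t$. If $H(x,Dv)\le a$ a.e.\ near the
image of an absolutely continuous curve $\gamma:[s,s']\to M$, then
\begin{equation}\label{dom}
v(\gamma(s'))-v(\gamma(s))\le\int_s^{s'}\big(L_H(\gamma,\dot\gamma)+a\big).
\end{equation}

\begin{lemma}\label{invariance}
Let $H$ and $G$ commute, with $G$ quasiconvex. Then $T_H(t)$ preserves the
subsolutions and the solutions of $G=b$. If $H$ and $G$ are convex, then
$\check H$ and $\check G$ commute and
\begin{equation}\label{kernel}
\min_z\big(h_G^s(y,z)+h_H^t(z,x)\big)=\min_z\big(h_H^t(y,z)+h_G^s(z,x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply $T_H(t)$ to $T_G(s)v\ge v-bs$, or to the corresponding equality. Identity
\eqref{kernel} follows by using the data $n|\cdot-y|$ and letting $n\to\infty$.
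It is in turn sufficient for commutation, and it passes to $\check H,\check G$
because $h^t_{\check H}(y,x)=h^t_H(x,y)$.
\end{proof}

\subsection{The Aubry set}
Let $G$ be quasiconvex and set
\[
S_G(y,x)=\sup\{v(x)-v(y): v\text{ is a critical subsolution}\}.
\]
The triangle inequality holds, and $S_G(y,\cdot)$ and $-S_G(\cdot,y)$ are the
largest and the smallest critical subsolution vanishing at $y$. The \emph{Aubry
set} $\A_G$ consists of the points near which no critical subsolution is strict.
Clearly $c_{\check G}=c_G$, $\A_{\check G}=\A_G$ and
$S_{\check G}(y,x)=S_G(x,y)$. The next lemma is essentially in \cite{FS}. We prove
it because (Q) allows a level set to have interior. Item (b) shows that our
definition of $\A_G$ agrees with that of \cite{DZ}.

\begin{lemma}\label{max}
\begin{itemize}
\item[(a)] Let $v$ be a subsolution and $u$ a solution of $G=b$. If the set $E$ of
maximum points of $v-u$ is nonempty and compact, then $b=c_G$ and $E$ meets
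$\A_G$.
\item[(b)] $y\in\A_G$ if and only if $S_G(y,\cdot)\in\sol_G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise some subsolution $v_0$ of $G=b$ is strict near $E$: take a critical
subsolution if $b>c_G$, and a finite average if $b=c_G$. For small $\lambda>0$, a
fine mollification $\phi$ of $(1-\lambda)v+\lambda v_0$ satisfies
$G(x,D\phi)<b$ in a fixed neighborhood of $E$, in which $u-\phi$ has a local
minimum. This is impossible for a supersolution.

(b) Suppose that $\phi$ is a strict subtangent to $S_G(y,\cdot)$ at $x$, with
$G(x,D\phi(x))<c_G$. Replacing $S_G(y,\cdot)$ near $x$ by its maximum with
$\phi+\eps$ gives a critical subsolution which is larger at $x$ and strict near
$x$. By maximality $x=y$, and then $y\notin\A_G$. Conversely, let $v$ be a critical
subsolution strict near $y$. For small $\eps$, the function
$v-\eps\min\{|\cdot-y|,\eps\}$ is a subsolution, and $y$ is the only maximum point
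of its difference with $S_G(y,\cdot)$. By (a), $S_G(y,\cdot)$ is not a solution.
\end{proof}

The proof shows that $S_G(y,\cdot)$ is always a solution away from $y$. Letting
$y\to\infty$ and normalizing, we see that $\sol_G\ne\emptyset$ on $\R^N$ too.

The \emph{static class} of $y\in\A_G$ is $\{x:S_G(x,y)+S_G(y,x)=0\}$. It lies in
$\A_G$, since $S_G(x,\cdot)-S_G(y,\cdot)$ is constant for such $x$. On $\T^N$ the
\emph{Peierls barrier} is
\[
h_G(x,x')=\min_{y\in\A_G}\big(S_G(x,y)+S_G(y,x')\big).
\]
For convex $G$ it equals $\liminf_{s\to\infty}h_G^s$, the functions $h^s_G$ with
$s\ge1$ are equi--Lipschitz, and $h_G(y,\cdot)\in\sol_G$. Moreover $h_G(y,y)\ge0$,
with equality exactly on $\A_G$.

\section{Evolutions through subsolutions}\label{key}

In this Section $G$ is quasiconvex, $H$ is any Hamiltonian and $b\ge c_G$. No
commutation is assumed. Set
\[
\CC(x)=\co\{(-H(x,p),p):G(x,p)\le b\}\subset\R\times\R^N .
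\]
These sets are compact, convex and uniformly bounded. By Carath\'eodory's theorem
the map $\CC$ has closed graph.

\begin{definition}
Let $I$ be $[0,+\infty)$ or $\R$. A \emph{relaxed evolution} at level $b$ is a
Lipschitz function $w$ on $I\times M$ with $(\partial_tw,D_xw)\in\CC(x)$ a.e.
\end{definition}

In this case each $w(t,\cdot)$ is a subsolution of $G=b$, and
$D^\pm w(t,x)\subseteq\partial_cw(t,x)\subseteq\CC(x)$ for $t$ interior to $I$. If
all the functions $T_H(t)v$ are subsolutions of $G=b$, they form a relaxed
evolution. We shall use the condition
\begin{itemize}
\item[(U$_b$)] for each $\delta>0$ there is $\eta>0$ such that
$G\big(x,\frac{p+p'}2\big)\le b-\eta$ whenever $x\in M$,
$(r,p),(r',p')\in\CC(x)$ and $|r-r'|\ge\delta$.
\end{itemize}

\begin{lemma}\label{faces}
\begin{itemize}
\item[(a)] Let $b=c_G$ and let $H$ be affine on each critical segment of $G$. If
$(r,p)\in\CC(x)$ and $G(x,p)\ge b$, then $r=-H(x,p)$.
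\item[(b)] Let $M=\T^N$, $b=c_G$, and let $H$ be constant on each critical segment
of $G$. Then {\rm(U$_b$)} holds.
\item[(c)] If $H$ is convex and $G$ is uniformly strictly convex, then
{\rm(U$_b$)} holds for every $b\ge c_G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar p$ be a convex combination, with positive weights, of points $p_i$ with
$G(x,p_i)\le b$, and assume $G(x,\bar p)\ge b$. Then $G(x,\cdot)\equiv b$ on
$P=\co\{p_i\}$. Indeed, $\bar p$ is in the relative interior of $P$. If $q\in P$
had $G(x,q)<b$, then $\bar p$ would lie strictly between $q$ and another point of
$P$, against (Q).

In case (a), $H(x,\cdot)$ is therefore affine on $P$, which gives the assertion. In
case (b) it is constant on $P$. Taking $\bar p=(p+p')/2$, and for $p_i$ all the
points used to represent $(r,p)$ and $(r',p')$, we find that $r\ne r'$ implies
$G(x,\bar p)<b$. Compactness of the graph of $\CC$ yields (U$_b$).

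(c) On bounded sets, $H(x,\cdot)$ is bounded and Lipschitz, uniformly in $x$. Let
$|H|\le\Lambda$ on $\{G\le b\}$. By \eqref{usc} there is $\eta_0>0$ such that
$G(x,\frac{p+q}2)\le b-\eta_0$ if $G(x,p),G(x,q)\le b$ and
$|H(x,p)-H(x,q)|\ge\delta/2$. Represent $(r,p)$ and $(r',p')$ by points $p_i$ and
$q_j$, with weights $\lambda_i$ and $\mu_j$. If $|r-r'|\ge\delta$, the products
$\lambda_i\mu_j$ over the pairs with $|H(x,p_i)-H(x,q_j)|\ge\delta/2$ add up to at
least $\delta/(4\Lambda)$. Hence
\[
G\Big(x,\frac{p+p'}2\Big)\le\sum_{i,j}\lambda_i\mu_j\,
G\Big(x,\frac{p_i+q_j}2\Big)\le b-\frac{\eta_0\delta}{4\Lambda}.\qedhere
\]
\end{proof}

For a relaxed evolution $w$ and an interval $J=[t_0,t_1]\subset I$ with $t_0<t_1$,
set
\[
r_J(x)=\frac{w(t_1,x)-w(t_0,x)}{t_1-t_0},\qquad
v_J(x)=\frac1{t_1-t_0}\int_Jw(t,x)\,dt .
\]

\begin{lemma}\label{average}
Assume {\rm(U$_b$)}. For all $J,J'$ and $\delta>0$, the function
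$\frac12(v_J+v_{J'})$ is a subsolution of $G=b$, strict in the open set
$\{|r_J-r_{J'}|>\delta\}$. If $b=c_G$, there is $a\in\R$ such that
\begin{equation}\label{linear}
w(t,y)=w(0,y)-at\qquad\text{for all }t\in I,\ y\in\A_G .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem and the convexity of $\CC(x)$, for a.e.\ $x$ we have
\[
\big(r_J(x),Dv_J(x)\big)=\frac1{t_1-t_0}\int_J(\partial_tw,D_xw)(t,x)\,dt
\in\CC(x),
\]
and likewise for $J'$. The first assertion now follows from (U$_b$). If $b=c_G$, it
shows that $r_J=r_{J'}$ on $\A_G$, so $w(\cdot,y)$ is affine for $y\in\A_G$. The
slope does not depend on $y$, because $w(t,y)-w(t,y')$ is bounded in $t$.
\end{proof}

When $H$ is only affine on critical segments, we have the following substitute.

\begin{lemma}\label{isometry}
Let $M=\T^N$, $b=c_G$, and let $H$ be affine on each critical segment of $G$. Let
$w_1,w_2$ be relaxed evolutions on $[0,+\infty)$ with $w_2(t,\cdot)\in\sol_G$ for
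all $t$. Then $\mu(t)=\max_x(w_1-w_2)(t,x)$ is constant.
\end{lemma}

\begin{proof}
Let $\phi$ be $C^1$ and let $\mu-\phi$ have a strict local maximum at $t_0>0$. As
$\mu$ is Lipschitz, it suffices to show that $\phi'(t_0)=0$. Let $w_1^n$ be
mollifications of $w_1$ in $(t,x)$. Along a subsequence, $w_1^n-w_2-\phi$ has local
maxima at points $(t_n,x_n)\to(t_0,x)$, and the gradients $(r_n,p_n)$ of $w_1^n$ at
these points converge to some $(r,p)\in\partial_cw_1(t_0,x)\subseteq\CC(x)$. Also
\[
(r_n-\phi'(t_n),p_n)\in D^-w_2(t_n,x_n)\subseteq\CC(x_n),
\]
and $G(x_n,p_n)\ge b$ since $w_2(t_n,\cdot)$ is a supersolution. In the limit,
$(r-\phi'(t_0),p)\in\CC(x)$ and $G(x,p)\ge b$. By Lemma \ref{faces}(a), both $r$ and
$r-\phi'(t_0)$ equal $-H(x,p)$.
\end{proof}

\section{Commuting Hamiltonians on the torus}\label{s torus}

We begin with a lemma that passes from solutions to Aubry sets. It holds on
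$\R^N$ as well.

\begin{lemma}\label{classes}
Let $H$ and $G$ be quasiconvex. Assume that, for every $y\in\A_G$, the function
$S_G(y,\cdot)$ is a critical solution and $-S_G(\cdot,y)$ a critical subsolution for
$H$, and that the same holds with $H$ and $G$ exchanged. Then $H$ and $G$ have the
same bounded static classes, and $S_H=S_G$ on pairs with an entry in such a class.
\end{lemma}

\begin{proof}
The assumptions give $S_G\le S_H$ on pairs with an entry in $\A_G$, and
$S_H\le S_G$ on pairs with an entry in $\A_H$. Let $y\in\A_G$ have bounded static
class $E$. Then $E$ is the set of maximum points of $-S_G(\cdot,y)-S_G(y,\cdot)$. By
Lemma \ref{max}(a), applied to $H$, there is $z\in E\cap\A_H$. Thus
\[
0\le S_H(y,z)+S_H(z,y)\le S_G(y,z)+S_G(z,y)=0,
\]
so $y\in\A_H$. Therefore $S_H=S_G$ on pairs with an entry equal to $y$, and the two
static classes of $y$ coincide.
\end{proof}

In the rest of this Section $M=\T^N$ and, after adding constants, $c_H=c_G=0$.

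\begin{proof}[Proof of Theorem \ref{torus}(i)]
Let $v$ be a critical subsolution for $G$. By Lemma \ref{invariance}, $T_H(t)v$ is a
relaxed evolution, and it is bounded. Lemmas \ref{faces}(b) and \ref{average} give
\begin{equation}\label{frozen}
T_H(t)v=v\qquad\text{on }\A_G .
\end{equation}
If $v\in\sol_G$, both sides belong to $\sol_G$, so they agree on $\T^N$ by Lemma
\ref{max}(a). Hence $v\in\sol_H$.
\end{proof}

For $C^0$--commuting Hamiltonians we use the variational solutions of Chaperon,
Sikorav and Viterbo, see \cite[Section 2.1]{CV}. We need only this: \emph{if $F$ is
smooth with compact support in $\T^N\times\R^N$, $u$ is smooth and $\tau>0$, there
is a Lipschitz $w$ on $[-\tau,\tau]\times\T^N$ with $w(0,\cdot)=u$ such that, for
a.e.\ $(t,x)$, we have $\partial_tw=-F(x,D_xw)$ and $(x,D_xw)$ lies in the image of
the graph of $Du$ under the time $t$ Hamiltonian flow of $F$.}

\begin{prop}\label{C0}
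Let $H$ and $G$ be quasiconvex and $C^0$--commuting, with $H$ constant on each
critical segment of $G$. Then $\sol_G\subseteq\sol_H$.
\end{prop}

\begin{proof}
Let $u\in\sol_G$ and let $u_n\to u$ be mollifications. Choose positive $\eps_n\to0$
such that $G(x,Du_n)\le\eps_n$, and such that $|H_n-H|$, $|G_n-G|$ and
$|\{G_n,H_n\}|$ are at most $\eps_n$ on $K=\{G\le1\}$. We cut off $H_n$ outside a
neighborhood of $K$. An orbit of $H_n$ starting on the graph of $Du_n$ satisfies
$G\le(3+|t|)\eps_n$ as long as it stays in $K$. For large $n$ it thus stays there
for $|t|\le\eps_n^{-1/2}$. Let $w_n$ be the variational solution for $H_n$ and $u_n$
on this time interval. For each $\eps>0$ and large $n$, its gradient belongs a.e.\ to
the compact convex set
\[
\CC_\eps(x)=\co\{(r,p):|r+H(x,p)|\le\eps,\ G(x,p)\le\eps\}.
\]
A subsequence of $w_n$ converges locally uniformly to a Lipschitz function $w$ on
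$\R\times\T^N$, and the gradients converge weakly. Closed convex constraints pass to
weak limits and $\bigcap_\eps\CC_\eps(x)=\CC(x)$. So $w$ is a relaxed evolution with
$w(0,\cdot)=u$.

By \eqref{linear} and Lemma \ref{max}(a), $w(t,\cdot)\le u-at$ for all $t\in\R$, with
equality at $t=0$. Hence $(-a,Du(x))\in D^+w(0,x)\subseteq\CC(x)$ wherever $u$ is
differentiable. It follows that $(-a,p)\in\CC(x)$ for all $x$ and all
$p\in\partial_cu(x)$. If $p\in D^-u(x)$, then $G(x,p)\ge0$, and Lemma \ref{faces}(a)
gives $H(x,p)=a$. Thus $u$ is a supersolution and an a.e.\ solution of $H=a$. By
quasiconvexity it is a solution, and so $a=c_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}(ii)]
Item (i), or Proposition \ref{C0}, gives $\sol_H=\sol_G$. By Lemma \ref{classes} and
symmetry, it remains to check that $v=-S_G(\cdot,y)$ is a critical subsolution for
$H$ when $y\in\A_G$. If $H$ and $G$ commute, $T_H(t)v$ is a critical subsolution for
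$G$ that vanishes at $y$, by \eqref{frozen}. Hence $T_H(t)v\ge v$, as required. If
they $C^0$--commute, so do $\check H$ and $\check G$, and Proposition \ref{C0} applied
to this pair gives $-v\in\sol_{\check H}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}(iii)]
Fix $y$, and let $\Phi(t,s)$ be the common value in \eqref{kernel} for $x=y$. By
\eqref{kernel} and the semigroup law, $\Phi$ is subadditive in $(t,s)$. We claim that
\begin{equation}\label{joint}
y\in\A_G\quad\Longleftrightarrow\quad\liminf_{t,s\to+\infty}\Phi(t,s)\le0 .
\end{equation}
The condition on the right is symmetric in $H$ and $G$, so the claim implies the
assertion.

Let $u=h_G(y,\cdot)\in\sol_G$. By Lemmas \ref{invariance} and \ref{isometry},
$T_H(t)$ preserves the uniform distance on $\sol_G$. The orbit of $u$ is bounded and
equi--Lipschitz, hence relatively compact. Therefore, given $\eps>0$ and an
increasing sequence of positive times $\tau_n$, there are arbitrarily large $n<m$
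with
\begin{equation}\label{rec}
\|T_H(\tau_m-\tau_n)u-u\|_\infty=\|T_H(\tau_m)u-T_H(\tau_n)u\|_\infty<\eps .
\end{equation}

Let $y\in\A_G$, so that $u(y)=0$. Taking $\tau_n=2^n$, we obtain arbitrarily large
$t$, and points $z$, with $h_G(y,z)+h_H^t(z,y)<\eps$. For each such $t$ we have
$\Phi(t,s)<\eps$ for arbitrarily large $s$.

Conversely, let $t_n,s_n\ge n$ satisfy $\Phi(t_n,s_n)\le2^{-n}$, and take
$\tau_n=t_1+\dots+t_n$. By Dini's theorem $\inf_{s\ge n}h_G^s(y,\cdot)$ converges
uniformly to $u$. So we may choose $n<m$ in \eqref{rec} with $2^{-n}<\eps$ and
$u\le h_G^s(y,\cdot)+\eps$ for all $s\ge n$. For $t=\tau_m-\tau_n$ and
$s=s_{n+1}+\dots+s_m$, subadditivity gives
\[
h_G(y,y)=u(y)\le T_H(t)u(y)+\eps\le\Phi(t,s)+2\eps\le3\eps .
\]
Hence $y\in\A_G$, and \eqref{joint} is proved.
\end{proof}

\section{Commuting Hamiltonians on the Euclidean space}\label{s euclid}

On $\R^N$ the Aubry set may be empty, and its role is taken by rays. Let $G$ be
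convex and let $u$ solve $G=b$. A \emph{ray} for $u$ is a curve
$\gamma:(-\infty,0]\to\R^N$ with
\[
u(\gamma(s'))-u(\gamma(s))=\int_s^{s'}\big(L_G(\gamma,\dot\gamma)+b\big)
\qquad\text{for all }s<s'\le0 .
\]
Concatenating minimizers in the identity $u=T_G(1)u+b$, we see that a ray ends at
every point. If $v$ is a subsolution of $G=b$, then $(v-u)(\gamma(s))$ is
nonincreasing in $s$ by \eqref{dom}. We set
\[
\ell(v)=\lim_{s\to-\infty}(v-u)(\gamma(s))\in(-\infty,+\infty].
\]
Again by \eqref{dom}, $\ell(v)=+\infty$ if $v$ is strict in an open set containing
$\gamma((-\infty,s_0])$ for some $s_0$. The \emph{Busemann function} of the ray is
\[
B_\gamma=\sup\{v: v\text{ is a subsolution of }G=b,\ v\le u\text{ on }\gamma\}.
\]
Thus $B_\gamma\ge u$, with equality on $\gamma$, and
\begin{equation}\label{buse}
v\le B_\gamma+\ell(v)\qquad\text{for every subsolution }v .
\end{equation}

\begin{lemma}
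$B_\gamma$ is an extremal solution of $G=b$.
\end{lemma}

\begin{proof}
The subsolution $T_G(t)B_\gamma+bt$ lies above $B_\gamma$. Using $\gamma$ as a
competitor shows that it is at most $u$ on $\gamma$, so it equals $B_\gamma$. If
$B_\gamma=\min\{u_1,u_2\}$ for two solutions, then
$\min\{\ell(u_1),\ell(u_2)\}=0$, and \eqref{buse} gives $u_i\le B_\gamma$ for some
$i$.
\end{proof}

From now on $H$ and $G$ are as in Theorem \ref{euclid}. Uniform strict convexity
will be used only through the conditions (U$_b$), for the pairs $(H,G)$ and $(G,H)$.

\begin{prop}\label{rays}
$B_\gamma$ solves $H=a_\gamma$ for some $a_\gamma\in\R$. If $u$ solves $H=a$, then
$a_\gamma=a$.
\end{prop}

\begin{proof}
For a subsolution $v$ of $G=b$ with $\ell(v)=0$, set $w_v(t,\cdot)=T_H(t)v$ for
$t\ge0$ and
\[
w_v(-t,x)=-\big(T_{\check H}(t)(-v)\big)(x)=\max_z\big(v(z)-h_H^t(x,z)\big)
\qquad\text{for }t>0 .
\]
By Lemma \ref{invariance}, applied to $(H,G)$ and to $(\check H,\check G)$, this is a
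relaxed evolution on $\R$ at level $b$. Since $|w_v(t,\cdot)-v|\le C|t|$, the number
$\lambda_v(t)=\ell(w_v(t,\cdot))$ is finite.

We claim that $\lambda_v$ is linear. As $s\to-\infty$, $r_J(\gamma(s))$ tends to the
difference quotient of $\lambda_v$ over $J$. If the quotients over $J$ and $J'$
differed, Lemma \ref{average} would make $\bar v=\frac12(v_J+v_{J'})$ strict in an
open set containing a tail of $\gamma$. Then $\ell(\bar v)=+\infty$, which is absurd
because $\bar v-v$ is bounded.

Take $v=B=B_\gamma$ and write $\lambda_B(t)=-a_\gamma t$. By \eqref{buse},
$w_B(t,\cdot)\le B-a_\gamma t$ for all real $t$. At positive times this says
$T_H(t)B\le B-a_\gamma t$. At time $-t<0$ it says
\[
B(z)-h_H^t(x,z)\le B(x)+a_\gamma t\qquad\text{for all }x,z,
\]
that is, $T_H(t)B\ge B-a_\gamma t$. So $B$ solves $H=a_\gamma$.

Finally, $u\le B$ gives $\lambda_u\le\lambda_B$ on $\R$. Both are linear, hence they
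are equal. If $u$ solves $H=a$, then $\lambda_u(t)=-at$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
Let $u$ solve $G=b$. For each $x$ choose a ray ending at $x$. Let $B_x$ be its
Busemann function and $a_x$ the corresponding constant. Then $u=\inf_xB_x$, and the
$a_x$ are bounded because the $B_x$ are equi--Lipschitz. Note that $T_H$ and $T_G$
commute with finite valued infima of equi--Lipschitz families.

(i) Let $u$ be extremal for $G$. Suppose that $u=\inf\{B_x:a_x\in J\}$ for a compact
interval $J$. By extremality the same holds for one of the two closed halves of $J$.
We obtain nested intervals $J_n$ with this property, shrinking to a point $a$. Since
\[
T_H(t)u=\inf\{B_x-a_xt:a_x\in J_n\}
\]
differs from $u-at$ by at most $t|J_n|$, the function $u$ solves $H=a$.

Suppose now that $u=\min\{u_1,u_2\}$, where $u_1,u_2$ solve $H=a$. We may assume that
both sets $E_i=\{u=u_i\}$ are nonempty. For $x\in E_i$, take a ray for $u_i$, relative
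to $H$, ending at $x$. Let $B^i_x\ge u_i$ be its Busemann function. Along this ray
$u-u_i$ is nonpositive, nonincreasing and zero at the endpoint, so it vanishes. The
curve is thus also a ray for $u$, with the same Busemann function. By Proposition
\ref{rays}, with $H$ and $G$ exchanged, $B_x^i$ solves $G=b$. So does
$u_i'=\inf_{x\in E_i}B^i_x$, and $u=\min\{u_1',u_2'\}$. Extremality for $G$ gives
$u=u_i'\ge u_i\ge u$ for some $i$. Hence $u$ is extremal for $H$.

(ii) By (U$_{c_G}$), two critical subsolutions for $G$ cannot satisfy
\begin{equation}\label{gap}
H(x,Dv_1)\le a_1<a_2\le H(x,Dv_2)\qquad\text{a.e.}
\end{equation}
with constants $a_1,a_2$, since their mean would be a subsolution at a level below
$c_G$. Therefore all Busemann functions at level $c_G$ have the same constant $a$.
Their infima, that is, all elements of $\sol_G$, solve $H=a$. If there is a common
critical subsolution, the impossibility of \eqref{gap} forces $a=c_H$. Then
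$\sol_G\subseteq\sol_H$, and equality follows by symmetry. The converse holds because
$\sol_G\ne\emptyset$.

(iii) Let $y\in\A_G$ have a bounded static class. By (ii), $u=S_G(y,\cdot)$ solves
$H=a$. By (ii) for $(\check H,\check G)$, the function $v=-S_G(\cdot,y)$ satisfies
$H(x,Dv)=a'$ a.e.\ for some $a'$. As \eqref{gap} is impossible, $a'=a$. The maximum
points of $v-u$ form the static class of $y$, so Lemma \ref{max}(a) for $H$ gives
$a=c_H$. Thus $u$ is a common critical subsolution. By (ii), $\sol_H=\sol_G$ and
$\sol_{\check H}=\sol_{\check G}$, and Lemma \ref{classes} applies.
\end{proof}

\section{Lipschitz Hamiltonians with null Poisson bracket}\label{s lip}

\subsection{Hamiltonians without common corners}
We mollify at different scales in $x$ and in $p$, an idea familiar from commutator
estimates for kinetic equations \cite{Bo}. Let $\rho_\delta$ be a standard even
mollifier supported in the ball of radius $\delta$. For $k\ge1$, let $F^{\delta,k}$ be
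the convolution of $F$ with $\rho_\delta(x)\rho_{k\delta}(p)$.

\begin{lemma}\label{moll}
Under the assumptions of Theorem \ref{lip}(i), for each compact set $K$ there is
$C_K$ such that, for all $k\ge1$,
\[
\limsup_{\delta\to0}\ \max_K\big|\{G^{\delta,k},H^{\delta,k}\}\big|\le C_K/k .
\]
\end{lemma}

\begin{proof}
Fix $k$. Let $\delta\to0$ along a sequence realizing the upper limit, with maximum
points $(x_\delta,p_\delta)\to(\bar x,\bar p)$. By symmetry we may assume that
$H(\bar x,\cdot)$ has a gradient $\xi$ at $\bar p$. Write $[\,\cdot\,]$ for the integral
against $\varrho=\rho_\delta(x-x_\delta)\rho_{k\delta}(p-p_\delta)$, and
$\|\cdot\|$ for the $L^\infty$ norm on $\supp\varrho$. On Lipschitz functions consider
the antisymmetric bilinear form
\[
Q(F_1,F_2)=\big\langle[D_xF_1],[D_pF_2]\big\rangle
-\big\langle[D_xF_2],[D_pF_1]\big\rangle-\big[\{F_1,F_2\}\big].
\]
The quantity to be estimated is $|Q(G,H)|$. We move the derivatives of $F_1$ onto
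$\varrho$, using $\int\varrho\{F_1,F_2\}=-\int F_1\{\varrho,F_2\}$, which follows by
smoothing $F_2$. This gives
\begin{equation}\label{Q}
|Q(F_1,F_2)|\le C\|F_1\|
\Big(\frac{\|D_pF_2\|}{\delta}+\frac{\|D_xF_2\|}{k\delta}\Big).
\end{equation}
The form $Q$ vanishes if one entry is affine. Since $\varrho$ is a product, it also
vanishes if one entry depends only on $x$ and the other only on $p$.

Write $H=V(x)+\langle\xi,p-p_\delta\rangle+R$, with $V=H(\cdot,p_\delta)$. The convex
subdifferential of $H$ in $p$ is upper semicontinuous in $(x,p)$, so
$\|R\|=o(\delta)$. By \eqref{Q}, $Q(R,G)\to0$. Also
$Q(G,V)=Q\big(G-G(x_\delta,\cdot),V\big)$, and $\|G-G(x_\delta,\cdot)\|\le C\delta$
with $C$ depending only on $K$. As $D_pV=0$, \eqref{Q} gives $|Q(G,V)|\le C_K/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}(i)]
Set $H_n=H^{\delta_n,n}+|p|^2/n$ and $G_n=G^{\delta_n,n}+|p|^2/n$. For
$\delta_n\le n^{-2}$ small enough, Lemma \ref{moll} gives $\{G_n,H_n\}\to0$ locally
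uniformly. So $H$ and $G$ $C^0$--commute. The passage to the semigroups is in the
spirit of \cite{BT,CV}; here is a direct argument.

The $H_n$ and $G_n$ are equi--coercive Tonelli Hamiltonians. Fix a Lipschitz $u$ and
$t>0$, and set $U(s,\cdot)=T_{G_n}(s)u$ and $W(s,\cdot)=T_{H_n}(t)U(s,\cdot)$. These
functions are Lipschitz, uniformly in $n$. Let $W$ be differentiable at $(s,x)$, with
$s>0$, and let $y$ minimize $U(s,\cdot)+h^t_{H_n}(\cdot,x)$. A minimizing curve from
$y$ to $x$ lifts to an orbit of $H_n$ from some $(y,p)$ to $(x,D_xW(s,x))$, and $-p$ is
a superdifferential of $h^t_{H_n}(\cdot,x)$ at $y$, see \cite{Fa}. We have
\[
U(s',y')\ge W(s',x)-h^t_{H_n}(y',x),
\]
with equality at $(s,y)$. Hence $(\partial_sW(s,x),p)\in D^-U(s,y)$, and convexity
yields $\partial_sW(s,x)+G_n(y,p)\le0$.

By conservation of energy the orbit stays in a compact set independent of $n$, on
which $|\{G_n,H_n\}|\le\eps_n\to0$. Thus $\partial_sW+G_n(x,D_xW)\le t\eps_n$ a.e.,
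and so in the viscosity sense. By comparison,
\[
T_{H_n}(t)T_{G_n}(s)u\le T_{G_n}(s)T_{H_n}(t)u+st\,\eps_n .
\]
We let $n\to\infty$, using the stability of viscosity solutions, and then exchange
$H$ and $G$.
\end{proof}

\subsection{A pair with a common corner}
We now prove Theorem \ref{lip}(ii). The idea is that the flow of $|p_2|-|x_2|$ has a
Lipschitz time function even at its saddle point, where a minimizer can rest. This
produces a function which is conserved almost everywhere but varies on the Aubry
set. We work on $(\R/\Z)\times(\R/6\Z)$, with $|x_2|\le3$; a linear change of variables
leads back to $\T^2$. Let $C_0=\{x_2=0\}$ and $C_1=\{|x_2|=3\}$.

\medskip\noindent\textbf{Step 1: first integrals.} Set
\[
r=|p_2|+\big||x_2|-1\big|,\qquad f(r)=2r^2-\big((r-1)^+\big)^2,\qquad
F_0=p_1+f(r)-2 .
\]
On $[0,+\infty)$ the function $f$ is increasing and $C^1$, and $f''\ge2$ off $r=1$.
For $0<r<2$ and $x_2p_2\ne0$, set
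\[
\varphi=\sgn(x_2p_2)\,\frac{|x_2|-(1-r)^+}{f'(r)}-x_1\ \in\R/\Z .
\]
Since $f'(r)=2\big(1+r-(1-r)^+\big)$, the fraction equals $0$ on $\{x_2=0\}$ and on
$\{p_2=0,\,|x_2|<1\}$, and it equals $1/2$ on $\{p_2=0,\,|x_2|>1\}$. So $\varphi$
extends to a locally Lipschitz map from $\{0<r<2\}$ to $\R/\Z$. Off finitely many
hyperplanes, the Hamiltonian vector field of $F_0$ satisfies $\dot r=0$, $\dot x_1=1$
and $\dot x_2=f'(r)\sgn p_2$. Therefore
\begin{equation}\label{integrals}
\{r,F_0\}=\{\varphi,F_0\}=0\qquad\text{a.e.\ in }\{0<r<2\}.
\end{equation}
The set $\{r=1,\,\varphi=0\}$ projects onto the curve
$\Gamma=\{|x_2|=4\operatorname{dist}(x_1,\Z)\}$.

\medskip\noindent\textbf{Step 2: a potential.} Let $\beta(x_2)$ be smooth, equal to $0$
for $|x_2|\le1/2$ and near $|x_2|=3$, and equal to $1$ for $3/2\le|x_2|\le5/2$. Set
\[
u=\sigma\beta(x_2)\sin2\pi x_1,\qquad m_0(x)=-F_0(x,Du(x)),
\]
with $\sigma>0$ small. For $|x_2|\le1/2$ we have $m_0=4|x_2|-2x_2^2\ge3|x_2|$. For
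$1/2\le|x_2|\le3/2$ we have $m_0\ge3/2-O(\sigma)>0$. On
$\Gamma\cap\{|x_2|\ge3/2\}$ we have $\partial_1u<0$, $\partial_2u=0$ and $|x_2|\le2$,
so again $m_0>0$. By a partition of unity, there is a Lipschitz $m\ge0$ that vanishes
exactly on $C_0\cup C_1$ and equals $m_0$ on an open neighborhood $O$ of
$\Gamma\cup\{|x_2|\le1/2\}$, with $\overline O\cap C_1=\emptyset$. Put
$F=F_0+m_0-m$. Then
\begin{equation}\label{F}
F=F_0\ \text{over }O,\qquad F(x,Du)=-m,\qquad F\ge p_1\ \text{over }C_0\cup C_1 .
\end{equation}

\medskip\noindent\textbf{Step 3: the Hamiltonians.} Take smooth
$\chi,\tilde\chi:\R\to[0,1]$, supported in $(-1/2,1/2)$, with $\chi(0)=1$ and
$\tilde\chi=1$ on $\supp\chi$. We choose the supports so small that the compact set
$K$, where $F$, $r-1$ and $\varphi$ all lie in $\supp\tilde\chi$, projects into $O$. Set
\begin{gather*}
J=\chi(F)\,\chi(r-1)\big(\Lambda|r-1|\,\tilde\chi(\varphi)-\chi(\varphi)\big),\\
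H=\max\{e^F-1,\ |p|^2-R\},\qquad G=H+\eps J .
\end{gather*}
The function $J$ is Lipschitz and supported in $K$. We fix $R$ so large that
$H=e^F-1$ near $K$ and near the graph of $Du$. The constant $\Lambda$ will be large,
and then $\eps>0$ small. By \eqref{integrals} and \eqref{F},
$\{G,H\}=\eps\{J,H\}=0$ a.e.

The function $F$ is the sum of $p_1$ and of a strictly convex function of $p_2$. So
$e^F$, and hence $H$, is strictly convex in $p$. To treat $G$, fix $x$ and let primes
denote derivatives along a line in $p$ with unit direction $(e_1,e_2)$. It is enough
to work near $K$. There $H$ and $J$ are smooth along the line, except where it crosses
$p_2=0$ or $r=1$, which requires $e_2\ne0$. The positive constants $c,C$ below do not
depend on $x$, on the line or on $\eps$.
\begin{itemize}
\item On the smooth pieces, $|J''|\le C$ and
\[
H''=e^F\big((e_1\pm f'(r)e_2)^2+f''(r)e_2^2\big)\ge c .
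\]
\item At $p_2=0$, the jump of $H'$ is $2e^Ff'(r)|e_2|\ge c|e_2|$. That of $J'$ is at
most $C|e_2|$ in absolute value, because $\partial_{p_1}J$ is continuous.
\item At $r=1$ with $p_2\ne0$, $H'$ is continuous. The jump of $J'$ is at least
\[
2\chi(F)\big(\Lambda\tilde\chi(\varphi)-\kappa|\chi'(\varphi)|\big)|e_2|,
\]
where $\kappa$ bounds $|\partial_{p_2}\varphi|$ on $\{|r-1|\le1/2\}$. This is
nonnegative once $\Lambda\ge\kappa\|\chi'\|_\infty$.
\end{itemize}
Hence $G$ is strictly convex in $p$ for small $\eps$. Both Hamiltonians are locally
Lipschitz and superlinear.

\medskip\noindent\textbf{Step 4: Aubry sets and solutions.} By \eqref{F},
$H(x,Du)=e^{-m}-1\le0$, with strict inequality off $C_0\cup C_1$. Over these circles
$H\ge p_1$. Mollifying a subsolution of $H=0$ and integrating along $C_i$, we see that
it is constant on $C_i$ and is not strict near any point of $C_i$. Thus
\[
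c_H=0,\qquad\A_H=C_0\cup C_1 .
\]
As $G=H$ over $C_1$, the same argument applies to $G$ on $C_1$. For $|x_2|\le1/2$ we
have $Du=0$ and, for small $\eps$,
\[
G(x,Du)\le e^{-3|x_2|}-1+\eps\Lambda|x_2|\le-|x_2|/2,\qquad G(0,0)=-\eps .
\]
On $\overline O\cap\{|x_2|\ge1/2\}$ the function $m$ has a positive minimum, and
$G=H$ outside $O$. So, for small $\eps$, $G(x,Du)\le0$ everywhere, strictly off
$C_0\cup C_1$ and near the origin. Hence $c_G=0$ and
$C_1\subseteq\A_G\subseteq C_0\cup C_1$.

Let $\psi(x_2)$ be a smooth cutoff, equal to $1$ near $0$ and supported in
$\{|x_2|<1/2\}$. Let $g(x_1)$ be smooth and periodic, with $g'<0$ outside a small
closed interval around $0$ on which $G((x_1,0),0)<0$. For small $\eps$, $G$ is strictly
increasing in $p_1$ near the graph of $Du$. So, for small $\delta>0$, the function
$v=u+\delta\psi g$ satisfies $G(x,Dv)<0$ in the interior of $\{\psi=1,\,g'<0\}$. It
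does so on the rest of $\{|x_2|\le1/2\}$ too, since this is a compact set where
$G(x,Du)<0$. Elsewhere $v=u$. Therefore
\[
\A_G=C_1\ne\A_H .
\]
Critical subsolutions for $G$ are constant on $C_1$, so by Lemma \ref{max}(a) $G$ has
only one weak KAM solution up to constants. On the other hand, $u\pm\delta\psi$ are
critical subsolutions for $H$ when $\delta$ is small. Thus
$S_H(y_0,y_1)+S_H(y_1,y_0)>0$ for $y_i\in C_i$, and the solutions $S_H(y_0,\cdot)$ and
$S_H(y_1,\cdot)$ do not differ by a constant. Hence $\sol_H\ne\sol_G$. By Theorem
\ref{torus}(ii), $H$ and $G$ neither commute nor $C^0$--commute. \qed

\appendix
\section{}\label{app}

We show here that the hypotheses of Theorems \ref{torus} and \ref{euclid} cannot be
omitted. Observe that if $G$ is invariant under the translations $x\mapsto x+t\omega$,
then it commutes with $H=G+\langle\omega,p\rangle$, because
$T_H(t)u=(T_G(t)u)(\cdot-t\omega)$.

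\begin{example}\label{ex1}
Let $H(p)$ and $G(p)$ be any convex superlinear functions such that $G$ is constant on
a segment on which $H$ is not. After an affine change of $p$, the segment joins
$(-1,0,\dots,0)$ to $(1,0,\dots,0)$. The Hamiltonians commute on $\T^N$ by \cite{LR}.
The smooth function $u=(2\pi)^{-1}\sin2\pi x_1$ belongs to $\sol_G$, whereas $H(Du)$
is not constant.
\end{example}

\begin{example}\label{ex2}
On $\T^2$ let $G=|p|^2+\cos2\pi x_2$ and $H=\max\{p_1,G-2\}$. They commute by Theorem
\ref{lip}(i), and $G$ has no critical segments. We have $\A_G=\{x_2=0\}$, while
$H(x,0)=0$ and $H\ge p_1$ give $\A_H=\T^2$. So one condition alone is not enough in
Theorem \ref{torus}(iii). Constants lie in $\sol_H\setminus\sol_G$, so the inclusion in
Theorem \ref{torus}(i) can be strict.
\end{example}

\begin{example}\label{ex3}
On $(\R/2\pi\Z)^2$ put $\xi=x_2-2x_1$, $q=2p_1^2-1$ and
\[
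G=q^2-2qp_2\cos\xi+p_2^2-\sin^2\xi+\big((|p|^2-2)^+\big)^3,\qquad H=G+p_1+2p_2 .
\]
These Hamiltonians commute. Along any line in $p$ they are piecewise polynomials of
degree at least two, so they have no critical segments. The function
$u=\sin x_1+\sin x_2$ solves $G=0$, by the identity
\[
\cos^2\alpha-2\cos\alpha\cos\beta\cos(\beta-\alpha)+\cos^2\beta=\sin^2(\beta-\alpha)
\]
with $\alpha=2x_1$ and $\beta=x_2$. However, $H(x,Du)$ is not constant. Thus Theorem
\ref{torus}(i) fails without quasiconvexity.
\end{example}

\begin{example}\label{ex4}
On $\R^2$ let $g=e^{-x_1^2}$, $G=p_1^2+gp_2^2+((|p_2|-1)^+)^4$ and $H=G+p_2$. These
commuting Hamiltonians are strictly convex, but not uniformly. The curve
$\gamma(s)=(2s,0)$ is a ray for the solution $x_1$ of $G=1$. The subsolutions
\[
x_1\pm x_2+\int_{-\infty}^{x_1}\big(\sqrt{1-g}-1\big)
\]
lie below $x_1$ on $\gamma$, hence below $B_\gamma$. So $B_\gamma$ is not affine in
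$x_2$. This extremal solution for $G$ therefore solves no equation $H=a$, since that
would force $\partial_2B_\gamma=a-1$ a.e.
\end{example}

\begin{example}\label{ex5}
On $\R^2$ let $g=2+\cos x_1$, $G=p_1^2+gp_2^2$ and $H=G+2p_2$. These Hamiltonians
commute and are uniformly strictly convex. We have $c_G=0$ and $\A_G=\R^2$. Since
$\min_pH=-1/g$, the subsolution $-x_2/3$ shows that $c_H=-1/3$ and $\A_H=\{g=3\}$.
Constants are critical solutions for $G$ but not for $H$.
\end{example}

\end{document}
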